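\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\I}{\mathrm{i}}
\newcommand{\hC}{\widehat{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\pol}{\mathrm{pol}}
\newcommand{\rFs}[5]{\,{}_{#1}F_{#2}\left(\genfrac{.}{.}{0pt}{}{#3}{#4};#5\right)}

\title[Matrix-valued Gegenbauer polynomials and the disk]
{Matrix-valued Gegenbauer polynomials from a weight on the disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the matrix-valued Gegenbauer weight of Koelink, de los R\'\i os and Rom\'an is obtained by integrating an elementary matrix weight on the unit disk along vertical chords. The matrix-valued Pearson equation then follows by integration by parts, and the symmetry of the two differential operators follows by rotating the disk. The LDU-decomposition becomes a special case of Gegenbauer's addition formula.

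This gives short proofs, for every size and every $\nu>0$, of the Rodrigues formula, the squared norms, the three-term recurrence relation and the expansion of the matrix entries in Gegenbauer and Racah polynomials. No spherical functions, hypergeometric transformations or computer algebra are needed.
\end{abstract}

\maketitle

\section{Introduction}

The theory of matrix-valued orthogonal polynomials goes back to Krein, see the survey \cite{DPS}. Many of the explicit families of arbitrary size come from spherical functions, starting with Gr\"unbaum, Pacharoni and Tirao \cite{GPT}. Building on Koornwinder \cite{Koo}, Koelink, van Pruijssen and Rom\'an \cite{KvPR1}, \cite{KvPR2} found matrix-valued Chebyshev polynomials in this way. Koelink, de los R\'\i os and Rom\'an \cite{KRR} embedded these in a Gegenbauer family with weights $W^{(\nu)}$, $\nu>0$. Their central result is a Pearson equation linking $W^{(\nu)}$ to $W^{(\nu+1)}$, together with the resulting shift operators, Rodrigues formula and squared norms.

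Two routes to this result are known to us. In \cite{KRR} an LDU-decomposition of the weight is verified first, by means of an integral of three Gegenbauer polynomials, two Whipple transformations, and the Dougall and Pfaff--Saalsch\"utz sums. Two differential operators are then conjugated by the triangular factor to prove their symmetry, and further entrywise checks lead to the Pearson equation. Van Pruijssen and Rom\'an \cite{vPR} give a more structural construction. They deform the spherical functions of $\mathrm{SU}(2)\times\mathrm{SU}(2)$, express the one of degree zero in Krawtchouk polynomials, and reduce the Pearson equation to showing that two matrix functions built from it and its inverse are polynomials. For later work on this family see \cite{DKR}, \cite{KRZ}.

Our aim is to prove the theorems of \cite[\S\S 2--3]{KRR} from one integral representation of the weight. The method is already visible in the scalar case. Let $C^{(\nu)}_r$ be the Gegenbauer polynomials, with generating function $(1-2xt+t^2)^{-\nu}$, and put
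\[
\hC^{(\nu)}_r=\frac{r!}{(2\nu)_r}\,C^{(\nu)}_r,\qquad w_\nu(x)=(1-x^2)^{\nu-\frac12},\qquad
\omega_\nu=\frac{\sqrt\pi\,\Gamma(\nu+\frac12)}{\Gamma(\nu+1)}.
\]
The orthogonality relations can be written as
\begin{equation}\label{eq:scalar}
\int_{-1}^1x^s\,\hC^{(\nu)}_r(x)\,w_\nu(x)\,dx=\delta_{r,s}\,\frac{r!\,\omega_\nu}{2^r(\nu+1)_r},\qquad 0\le s\le r.
\end{equation}
It is classical that $w_\nu(x)$ is a constant multiple of $\int(1-x^2-y^2)^{\nu-1}dy$, taken over a vertical chord of the unit disk, see e.g.\ \cite{DX}, \cite{XTH}. Integrating the $y$-derivative of $y(1-x^2-y^2)^\nu$ over the chord shows that $w_{\nu+1}$ is a multiple of $(1-x^2)w_\nu$. Integrating the $x$-derivative of $(1-x^2-y^2)^\nu$ shows that $w_{\nu+1}'$ is a multiple of $xw_\nu$. We show that this argument still works after multiplying the disk weight by a symmetric power of a $2\times2$ matrix, and that the resulting weight on $(-1,1)$ is $W^{(\nu)}$.

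The results on the weight are stated in Section \ref{sec:weight}, and those on the polynomials in Section \ref{sec:pols}. They are proved in Sections \ref{sec:do} and \ref{sec:mvop}, apart from two identities for scalar Gegenbauer polynomials, which are proved in the appendices. The complete proof of the Pearson equation consists of Appendix \ref{app:chord} and Sections \ref{ssec:system} and \ref{ssec:pearson}.

\begin{rmk}
Except for Theorem \ref{thm:chord}, the statements in Sections \ref{sec:weight} and \ref{sec:pols} are due to \cite{KRR}, up to the corrections in Remark \ref{rmk:compare}. None of them is assumed here. We use five textbook formulas for Gegenbauer polynomials, stated in the appendices. For Theorem \ref{thm:racah} alone we also use a matrix inverse of Cagliero and Koornwinder \cite{CK}, as does \cite{KRR}. The short passage from the Pearson equation and the symmetric operators to Theorems \ref{thm:rodrigues}--\ref{thm:recurrence} is standard, and there we follow \cite{KRR}, see also \cite{CMV}.
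\end{rmk}

\section{The weight function and its differential operators}\label{sec:weight}

Throughout, $N=2\ell$ is a non-negative integer, $\nu>0$ and
\[
\sigma=N+2\nu .
\]
Rows and columns are labelled $0,\dots,N$, the $E_{j,k}$ are the matrix units, and scalars stand for multiples of the identity. We start from \cite[Def.~2.1]{KRR}.

\begin{defn}\label{def:W}
The weight is $W^{(\nu)}=w_\nu W^{(\nu)}_\pol$, where $W^{(\nu)}_\pol$ is the symmetric matrix given for $m\le n$ by
\begin{align*}
\bigl(W^{(\nu)}_\pol(x)\bigr)_{m,n}&=\sum_{t=\max(0,m+n-N)}^m\alpha_t(m,n)\,C^{(\nu)}_{m+n-2t}(x),\\
\alpha_t(m,n)&=(-1)^m\frac{m!\,n!\,(m+n-2t)!\,(m+n-2t+\nu)}{t!\,(2\nu)_{m+n-2t}\,(\nu)_{m+n-t+1}}\,
\frac{(\nu)_{m-t}(\nu)_{n-t}}{(m-t)!\,(n-t)!}\\
&\qquad\times(N-m)!\,(n-N)_{m-t}\,(-N-\nu)_t\,\frac{N+\nu}{N!}.
\end{align*}
\end{defn}

For $z=x+\I y$ in the unit disk define the Hermitian matrices $Z(z)$ and $Y^{(\nu)}(z)$ by
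\begin{equation}\label{eq:Z}
\begin{gathered}
\sum_{m,n=0}^N\binom Nm\binom Nn Z(z)_{m,n}\,a^mb^n=(1+ab+az+b\bar z)^N,\\
Y^{(\nu)}(z)=(1-|z|^2)^{\nu-1}Z(z).
\end{gathered}
\end{equation}
Up to the normalisation of the basis, $Z(z)$ is the $N$-th symmetric power of $\left(\begin{smallmatrix}1&\bar z\\ z&1\end{smallmatrix}\right)$, and \eqref{eq:Z} is the usual generating function for its entries. All integrals in $y$ are over the chord $y^2<1-x^2$.

\begin{thm}\label{thm:chord}
For $x\in(-1,1)$,
\[
W^{(\nu)}(x)=\kappa_\nu\int Y^{(\nu)}(x+\I y)\,dy,\qquad
\kappa_\nu=(N+\nu)\,\frac{\Gamma(\nu+\frac12)}{\sqrt\pi\,\Gamma(\nu)}.
\]
\end{thm}

This is proved in Appendix \ref{app:chord}. In Appendix \ref{app:LDU} we deduce the LDU-decomposition \cite[Thm.~2.2]{KRR}, which shows in particular that $W^{(\nu)}(x)$ is positive definite.

\begin{thm}\label{thm:LDU}
On $(-1,1)$ we have $W^{(\nu)}=LTL^t$, where $L$ is lower triangular, $T$ is diagonal, and
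\[
L_{m,k}=\binom mk\hC^{(\nu+k)}_{m-k},\qquad T_{k,k}=t_k\,w_{\nu+k},\qquad
t_k=\binom Nk^{-1}\frac{(N+\nu)\,(\nu)_k\,(\sigma)_k}{(\nu+\frac12)_k\,(2\nu+k-1)_k}.
\]
\end{thm}

The coefficients of the Pearson equation and of the differential operators are built from
\begin{gather*}
A_+=\sum_{j=0}^{N-1}(N-j)E_{j,j+1},\qquad A_-=\sum_{j=1}^NjE_{j,j-1},\qquad \Delta=\sum_{j=0}^N(2j-N)E_{j,j},\\
C=A_++A_-,\qquad X=A_+-A_-+x\Delta,\qquad V=\tfrac14(\Delta^2-N^2).
\end{gather*}

\begin{thm}\label{thm:pearson}
Define matrix polynomials of degree two and one, and a constant, by
\begin{gather*}
\phi^{(\nu)}=X^2+\sigma^2(1-x^2),\qquad
\psi^{(\nu)}=(\sigma+1)(\sigma C+\Delta X-\sigma^2x),\\
\gamma_\nu=\frac{\kappa_{\nu+1}}{\kappa_\nu\,\sigma(\sigma+1)}
=\frac{(2\nu+1)(N+\nu+1)}{2\nu\,(N+\nu)\,\sigma(\sigma+1)}.
\end{gather*}
Then
\[
W^{(\nu+1)}=\gamma_\nu\,\phi^{(\nu)}W^{(\nu)},\qquad
\frac{dW^{(\nu+1)}}{dx}=\gamma_\nu\,\psi^{(\nu)}W^{(\nu)}.
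\]
\end{thm}

For $N>0$ put $\Phi^{(\nu)}=N^{-2}(\phi^{(\nu)})^*$, $\Psi^{(\nu)}=N^{-2}(\psi^{(\nu)})^*$ and $c^{(\nu)}=N^2\gamma_\nu$. Taking adjoints gives $W^{(\nu+1)}=c^{(\nu)}W^{(\nu)}\Phi^{(\nu)}$ and $(W^{(\nu)}\Phi^{(\nu)})'=W^{(\nu)}\Psi^{(\nu)}$, which is \cite[Thm.~2.4]{KRR}.

Write $\langle P,Q\rangle^{(\nu)}=\int_{-1}^1PW^{(\nu)}Q^*\,dx$, and let differential operators act from the right.

\begin{cor}\label{cor:adjoint}
Let $QS^{(\nu)}=Q'\phi^{(\nu)}+Q\psi^{(\nu)}$ and $P\cD^{(\nu)}=P'S^{(\nu)}$. For matrix functions with entries in $C^1([-1,1])$, respectively $C^2([-1,1])$,
\[
\langle P',Q\rangle^{(\nu+1)}=-\gamma_\nu\langle P,QS^{(\nu)}\rangle^{(\nu)},\qquad
\langle P',Q'\rangle^{(\nu+1)}=-\gamma_\nu\langle P\cD^{(\nu)},Q\rangle^{(\nu)}.
\]
\end{cor}

An operator $D$ is called symmetric if $\langle PD,Q\rangle^{(\nu)}=\langle P,QD\rangle^{(\nu)}$ whenever $P$ and $Q$ have entries in $C^2([-1,1])$. Corollary \ref{cor:adjoint} shows that $\cD^{(\nu)}$ is symmetric.

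\begin{thm}\label{thm:symmetric}
The operators $D^{(\nu)}$ and $\cE^{(\nu)}$ given by
\[
PD^{(\nu)}=(1-x^2)P''+P'\bigl(C-(\sigma+1)x\bigr)-PV,\qquad
P\cE^{(\nu)}=P'X+\tfrac12\sigma P\Delta
\]
are symmetric, and they commute.
\end{thm}

This is \cite[Thm.~2.3]{KRR}, where the first order operator is normalised as $E^{(\nu)}=N^{-1}\cE^{(\nu)}-(\ell+1)$. Finally we have \cite[Prop.~2.6]{KRR}.

\begin{prop}\label{prop:commutant}
The matrices commuting with $W^{(\nu)}(x)$ for all $x\in(-1,1)$ are the linear combinations of the identity and $J=\sum_jE_{j,N-j}$.
\end{prop}

\section{The orthogonal polynomials and their properties}\label{sec:pols}

Since the weight is positive definite, there are unique monic matrix polynomials $P^{(\nu)}_n$ of degree $n$ with $\langle P^{(\nu)}_n,P^{(\nu)}_m\rangle^{(\nu)}=\delta_{n,m}H^{(\nu)}_n$, see \cite{DPS}. The four theorems of this section carry the same numbers as in \cite{KRR}.

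\begin{thm}\label{thm:rodrigues}
{\rm(i)} The matrices $H^{(\nu)}_n$ are diagonal, with
\begin{align*}
(H^{(\nu)}_0)_{k,k}&=\binom Nk^{-1}\frac{(N+\nu)\,\omega_\nu\,(\nu+1)_N}{(\nu+1)_k\,(\nu+1)_{N-k}},\\
\frac{(H^{(\nu)}_n)_{k,k}}{(H^{(\nu)}_0)_{k,k}}&=
\frac{4^{-n}\,n!\,(\sigma)_n\,(\nu)_n\,(N+\nu+1)_n}{(\nu+k)_n(\nu+k+1)_n(\nu+N-k)_n(\nu+N-k+1)_n}.
\end{align*}
{\rm(ii)} $(P^{(\nu)}_n)'=nP^{(\nu+1)}_{n-1}$.

\noindent
{\rm(iii)} We have $P^{(\nu)}_nW^{(\nu)}=G^{(\nu)}_n\,\dfrac{d^nW^{(\nu+n)}}{dx^n}$, where $G^{(\nu)}_n$ is diagonal and
\[
(G^{(\nu)}_n)_{k,k}=\frac{N+\nu}{N+\nu+n}\,
\frac{(-4)^{-n}\,(\sigma)_n\,(\nu)_n}{(\nu+\frac12)_n\,(\nu+k)_n\,(\nu+N-k)_n}.
\]
\end{thm}

\begin{thm}\label{thm:eigen}
For all $n\ge0$,
\[
P^{(\nu)}_nD^{(\nu)}=-\bigl(n(n+\sigma)+V\bigr)P^{(\nu)}_n,\qquad
P^{(\nu)}_n\cE^{(\nu)}=(n+\tfrac12\sigma)\,\Delta\,P^{(\nu)}_n.
\]
\end{thm}

\begin{thm}\label{thm:recurrence}
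We have $xP^{(\nu)}_n=P^{(\nu)}_{n+1}+\mathcal B_nP^{(\nu)}_n+\mathcal C_nP^{(\nu)}_{n-1}$, where the last term is absent for $n=0$, and
\begin{align*}
\mathcal B_n&=\sum_{j=1}^N\frac{j(j+\nu-1)}{2(j+n+\nu-1)(j+n+\nu)}\bigl(E_{j,j-1}+E_{N-j,N-j+1}\bigr),\\
\mathcal C_n&=\sum_{j=0}^N\frac{n(n+\nu-1)(N+n+\nu)(\sigma+n-1)}{4\,(j+n+\nu-1)_2\,(N-j+n+\nu-1)_2}\,E_{j,j}.
\end{align*}
\end{thm}

For $0\le j\le\min(N,n+k)$ let
\[
F_{k,j}=\sum_{i=0}^{\min(j,k)}\frac{(-j)_i\,(2\nu+j-1)_i\,(-k)_i\,(-N-\nu-n)_i}{i!\,(\nu)_i\,(-n-k)_i\,(-N)_i}.
\]
This is, by definition, the Racah polynomial $R_k(\lambda(j);-N-1,-n-k-\nu,\nu-1,\nu-1)$.

\begin{thm}\label{thm:racah}
With $d=n+k$ we have
\begin{gather*}
(P^{(\nu)}_n)_{k,i}=\frac{a_{n,k}}{i!}\sum_{j=i}^{\min(N,d)}
\frac{(-1)^j(-N)_j(-d)_j}{(\sigma)_j\,(2\nu+i+j-1)_{j-i}}\,F_{k,j}\,\hC^{(\nu+j)}_{d-j}\,C^{(1-\nu-j)}_{j-i},\\
a_{n,k}=\frac{2^{-n}(\nu)_n(\sigma)_n}{(\nu+k)_n(\nu+N-k)_n}.
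\end{gather*}
\end{thm}

\begin{rmk}\label{rmk:compare}
To compare Theorem \ref{thm:rodrigues} with \cite{KRR}, use
\[
(\sigma)_n(\sigma+n)_n=4^n(\ell+\nu)_n(\ell+\nu+\tfrac12)_n .
\]
Our formulas correct four misprints in the arXiv text of \cite{KRR}. The scalar term in its equation (2.4) should be $(1-\nu)(2\ell+\nu+1)$, see \eqref{eq:relation}. The last sum in its expression (4.10) for $\Psi^{(\nu)}$ needs a minus sign. The constant $c^{(\nu)}$ in its Corollary 2.5(ii) should be inverted. The factor $(-2)^nc^{(\nu)}_{k,0}(n)$ in its Theorem 3.4 should be $a_{n,k}$; as printed it gives $P^{(\nu)}_1=-x/\nu$ for $\ell=0$.
\end{rmk}

\section{Differential equations on the disk}\label{sec:do}

\subsection{A first order system}\label{ssec:system}

The weight on the disk has a Pearson equation of its own, which can be read off from \eqref{eq:Z}.

\begin{lem}\label{lem:system}
In the open unit disk,
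\[
\partial_xY^{(\nu+1)}=(C-\sigma x+\I y\Delta)\,Y^{(\nu)},\qquad
\partial_yY^{(\nu+1)}=-(\sigma y+\I X)\,Y^{(\nu)}.
\]
\end{lem}

\begin{proof}
By \eqref{eq:Z}, row $j$ of $Z$ has the generating function
\[
f_j=\sum_n\binom NnZ_{j,n}b^n=(z+b)^j(1+\bar zb)^{N-j}.
\]
Since $1-|z|^2=(1+\bar zb)-\bar z(z+b)$ and $b(1-|z|^2)=(z+b)-z(1+\bar zb)$, we get
\[
(1-|z|^2)\,\partial_zf_j=j(f_{j-1}-\bar zf_j),\qquad
(1-|z|^2)\,\partial_{\bar z}f_j=(N-j)(f_{j+1}-zf_j).
\]
The diagonal entries of $\frac12(\sigma+\Delta)$ and $\frac12(\sigma-\Delta)$ are $\nu+j$ and $\nu+N-j$. Hence
\[
\partial_zY^{(\nu+1)}=\bigl(A_--\tfrac12\bar z(\sigma+\Delta)\bigr)Y^{(\nu)},\qquad
\partial_{\bar z}Y^{(\nu+1)}=\bigl(A_+-\tfrac12z(\sigma-\Delta)\bigr)Y^{(\nu)}.
\]
Now use $\partial_x=\partial_z+\partial_{\bar z}$ and $\partial_y=\I(\partial_z-\partial_{\bar z})$.
\end{proof}

\subsection{The Pearson equation}\label{ssec:pearson}

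\begin{proof}[Proof of Theorem \ref{thm:pearson}]
Put
\[
U_k=\int y^k\,Y^{(\nu)}dy,\qquad \widetilde U=\int Y^{(\nu+1)}dy=(1-x^2)U_0-U_2 .
\]
As $\nu>0$, the function $Y^{(\nu+1)}$ vanishes on the unit circle, and its partial derivatives are integrable over each chord and over the disk. So there are no boundary terms below, and Fubini's theorem gives $\widetilde U'=\int\partial_xY^{(\nu+1)}dy$.

Integrate the second equation of Lemma \ref{lem:system} against $1$ and against $y$. This gives
\begin{equation}\label{eq:moments}
\sigma U_1=-\I XU_0,\qquad \widetilde U=\sigma U_2+\I XU_1 .
\end{equation}
Eliminating $U_1$ and $U_2$ we find
\[
\sigma(\sigma+1)\,\widetilde U=\bigl(X^2+\sigma^2(1-x^2)\bigr)U_0=\phi^{(\nu)}U_0 .
\]
Integrating the first equation gives $\widetilde U'=(C-\sigma x)U_0+\I\Delta U_1$, so that
\[
\sigma(\sigma+1)\,\widetilde U'=(\sigma+1)(\sigma C-\sigma^2x+\Delta X)U_0=\psi^{(\nu)}U_0 .
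\]
By Theorem \ref{thm:chord}, $W^{(\nu)}=\kappa_\nu U_0$ and $W^{(\nu+1)}=\kappa_{\nu+1}\widetilde U$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:adjoint}]
Theorem \ref{thm:pearson} says that
\begin{equation}\label{eq:raise}
(QW^{(\nu+1)})'=\gamma_\nu\,(QS^{(\nu)})\,W^{(\nu)}.
\end{equation}
Both identities follow by integration by parts, as $W^{(\nu+1)}(\pm1)=0$.
\end{proof}

\subsection{Rotations and the operators $\cE^{(\nu)}$ and $D^{(\nu)}$}

\begin{proof}[Proof of the symmetry in Theorem \ref{thm:symmetric}]
From \eqref{eq:Z} we have $Z(e^{\I\theta}z)=e^{\I\theta\Delta/2}Z(z)e^{-\I\theta\Delta/2}$. Put $P_\theta(z)=P(x\cos\theta-y\sin\theta)\,e^{\I\theta\Delta/2}$. Theorem \ref{thm:chord} and a rotation of the disk give, for every $\theta$,
\[
\langle P,Q\rangle^{(\nu)}=\kappa_\nu\iint_{|z|<1}P_\theta\,Y^{(\nu)}\,Q_\theta^*\,dx\,dy .
\]
Differentiate at $\theta=0$, where $\partial_\theta P_\theta=-yP'+\frac\I2P\Delta$, and integrate over $y$. Since $U_0$ and $U_1$ are Hermitian, \eqref{eq:moments} gives $-U_1=\frac\I\sigma XU_0=U_0(\frac\I\sigma X)^*$. The result is
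\[
0=\frac\I\sigma\langle P\cE^{(\nu)},Q\rangle^{(\nu)}-\frac\I\sigma\langle P,Q\cE^{(\nu)}\rangle^{(\nu)}.
\]
This holds for all $P$, $Q$ with entries in $C^1([-1,1])$, so $\cE^{(\nu)}$ and its square are symmetric. Using $X\Delta=\Delta X+2C$ we find
\[
P(\cE^{(\nu)})^2=P''X^2+P'\bigl((\sigma+1)\Delta X+\sigma C\bigr)+\tfrac14\sigma^2P\Delta^2,
\]
and therefore
\begin{equation}\label{eq:relation}
\cD^{(\nu)}=(\cE^{(\nu)})^2+\sigma^2\bigl(D^{(\nu)}-\ell^2\bigr).
\end{equation}
Since $\cD^{(\nu)}$ is symmetric, so is $D^{(\nu)}$.
\end{proof}

Relation \eqref{eq:relation} is from \cite{KRR}, where it is used in the opposite direction. The commutativity is proved in Section \ref{ssec:eigen}.

\section{Matrix-valued orthogonal polynomials}\label{sec:mvop}

We first rewrite Definition \ref{def:W}. Put $p=m-t$, $q=n-t$, $r=p+q$ and $h=N-r-t$. Then $(n-N)_{m-t}=(-1)^{m-t}(N-n)!/h!$ and $(-N-\nu)_t=(-1)^t(\nu)_{N+1}/(\nu)_{r+h+1}$. Hence, for all $m$ and $n$,
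\begin{equation}\label{eq:Wsym}
\begin{gathered}
\binom Nm\binom Nn\bigl(W^{(\nu)}_\pol\bigr)_{m,n}=(N+\nu)\sum_t\beta_{r,t}\,\frac{(\nu)_p(\nu)_q}{p!\,q!}\,\hC^{(\nu)}_r,\\
\beta_{r,t}=\frac{N!\,(\nu)_{N+1}\,(\nu+r)}{t!\,h!\,(\nu)_{r+t+1}(\nu)_{r+h+1}},
\end{gathered}
\end{equation}
where the sum is over the $t$ with $t,p,q,h\ge0$. Only degrees $|m-n|\le r\le m+n$ occur. By \eqref{eq:scalar}, $W^{(\nu)}_{k,i}$ is therefore orthogonal to all polynomials of degree less than $|k-i|$. For $k\ge i$ only the term $t=i$ contributes to the next moment, and
\begin{equation}\label{eq:firstmoment}
\int_{-1}^1x^{k-i}\,W^{(\nu)}_{k,i}\,dx=(N+\nu)\,\omega_\nu\,\frac{2^{i-k}\,k!}{(\nu+1)_k}\,\frac{(-N-\nu)_i}{(-N)_i}.
\end{equation}

\subsection{The Rodrigues formula and the norms}

\begin{proof}[Proof of Theorem \ref{thm:rodrigues}]
If $Q=Q_0x^{s-1}+\cdots$ has degree $s-1$, then
\[
QS^{(\nu)}=(\sigma+s)\,Q_0(\Delta^2-\sigma^2)\,x^s+\cdots,\qquad
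(\Delta^2-\sigma^2)_{k,k}=-4(\nu+k)(\nu+N-k).
\]
Apply \eqref{eq:raise} with parameters $\nu+n-1,\dots,\nu$, starting from $Q=1$. We obtain $\frac{d^n}{dx^n}W^{(\nu+n)}=Q_nW^{(\nu)}$, where $Q_n$ is a polynomial of degree $n$. Its leading coefficient is diagonal, with $k$-th entry
\[
\frac{\kappa_{\nu+n}}{\kappa_\nu\,(\sigma)_{2n}}\,(\sigma+n)_n\,(-4)^n(\nu+k)_n(\nu+N-k)_n=\frac1{(G^{(\nu)}_n)_{k,k}}.
\]
The derivatives of $W^{(\nu+n)}$ of order less than $n$ vanish at $\pm1$. Integrating by parts $n$ times gives
\[
\langle Q_n,x^s\rangle^{(\nu)}=\delta_{n,s}\,(-1)^nn!\,H^{(\nu+n)}_0,\qquad 0\le s\le n.
\]
This proves (iii), and it shows that $H^{(\nu)}_n=(-1)^nn!\,G^{(\nu)}_nH^{(\nu+n)}_0$. The matrix $H^{(\nu)}_0$ is diagonal and given by \eqref{eq:firstmoment} with $i=k$, so (i) follows. Finally, $S^{(\nu)}$ raises degrees by one. By Corollary \ref{cor:adjoint}, $(P^{(\nu)}_n)'$ is orthogonal for $W^{(\nu+1)}$ to all polynomials of degree less than $n-1$, which gives (ii).
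\end{proof}

\subsection{Eigenfunctions and the expansion in scalar polynomials}\label{ssec:eigen}

\begin{proof}[Proof of Theorem \ref{thm:eigen} and end of the proof of Theorem \ref{thm:symmetric}]
Both operators are symmetric and do not raise degrees. So they map $P^{(\nu)}_n$ to a polynomial of degree at most $n$ that is orthogonal to all lower degrees. Such a polynomial equals $\Lambda P^{(\nu)}_n$, where $\Lambda$ is its coefficient of $x^n$, and this gives the stated eigenvalues. They are diagonal, so the commutator of $D^{(\nu)}$ and $\cE^{(\nu)}$ annihilates every $P^{(\nu)}_n$, and hence every matrix polynomial. A differential operator with this property is zero.
\end{proof}

As in \cite{KvPR2}, \cite{KRR}, we approach Theorem \ref{thm:racah} through the product $P^{(\nu)}_nL$, but we compute it directly from the Rodrigues formula. The case $\alpha=\beta=\nu-\frac12$ of \cite[Thm.~4.1]{CK} states that
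\begin{equation}\label{eq:Linv}
(L^{-1})_{j,i}=\frac{j!}{i!\,(2\nu+i+j-1)_{j-i}}\,C^{(1-\nu-j)}_{j-i},\qquad j\ge i.
\end{equation}
Since $C^{(\lambda)}_s(x)=(\lambda)_s(2x)^s/s!+\cdots$, this entry has degree $j-i$ and leading coefficient
\begin{equation}\label{eq:lead}
\frac{(-2)^j(\nu)_j}{(2\nu+j-1)_j}\cdot\frac{(-j)_i\,(2\nu+j-1)_i}{2^i\,i!\,(\nu)_i}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:racah}]
Let $g$ be the polynomial $(P^{(\nu)}_nL)_{k,j}$. By Theorems \ref{thm:LDU} and \ref{thm:rodrigues}(iii),
\begin{equation}\label{eq:g}
t_j\,g\,w_{\nu+j}=(G^{(\nu)}_n)_{k,k}\sum_{i=0}^j(L^{-1})_{j,i}\,\frac{d^n}{dx^n}W^{(\nu+n)}_{k,i}.
\end{equation}
Each term on the right is $w_\nu$ times a polynomial of degree at most $(j-i)+n+(k+i)=d+j$. Hence $\deg g\le d-j$, and $g=0$ if $j>d$.

Let $j\le d$ and $0\le s\le d-j$. Integrate \eqref{eq:g} against $x^s$, and integrate by parts $n$ times. Then $W^{(\nu+n)}_{k,i}$ is integrated against $\frac{d^n}{dx^n}\bigl(x^s(L^{-1})_{j,i}\bigr)$, which has degree at most $(k-i)-(d-j-s)$. All these integrals vanish if $s<d-j$. Thus $g=e\,\hC^{(\nu+j)}_{d-j}$ for a constant $e$.

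For $s=d-j$ only the terms with $i\le\min(j,k)$ remain. The $i$-th integral is the product of the leading coefficient \eqref{eq:lead}, the factor
\[
\frac{(d-i)!}{(k-i)!}=\frac{d!}{k!}\,\frac{(-k)_i}{(-d)_i}
\]
from the differentiation, and the moment \eqref{eq:firstmoment} with parameter $\nu+n$. The factors depending on $i$ form exactly the summand of $F_{k,j}$. Evaluate the left side by \eqref{eq:scalar}, use $\omega_{\nu+m}=\omega_\nu(\nu+\frac12)_m/(\nu+1)_m$, and cancel the common factor
\[
\frac{(N+\nu)\,\omega_\nu\,2^{j-d}\,(\nu)_j}{(2\nu+j-1)_j\,(\nu+1)_d}.
\]
What is left is $e\,(\sigma)_j(d-j)!\binom Nj^{-1}=(-1)^jd!\,a_{n,k}F_{k,j}$. Therefore
\[
(P^{(\nu)}_nL)_{k,j}=a_{n,k}\binom Nj\frac{(-d)_j}{(\sigma)_j}\,F_{k,j}\,\hC^{(\nu+j)}_{d-j},
\]
and multiplication by \eqref{eq:Linv} finishes the proof.
\end{proof}

\subsection{The recurrence coefficients}

\begin{proof}[Proof of Theorem \ref{thm:recurrence}]
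Write $P^{(\nu)}_n=x^n+\Xi_nx^{n-1}+\cdots$, with $\Xi_0=0$. Orthogonality gives a three-term recurrence with $\mathcal B_n=\Xi_n-\Xi_{n+1}$ and $\mathcal C_n=H^{(\nu)}_n(H^{(\nu)}_{n-1})^{-1}$. So $\mathcal C_n$ follows from Theorem \ref{thm:rodrigues}(i). By the Rodrigues formula, $P^{(\nu)}_1$ is a left multiple of
\[
(\sigma+1)^{-1}\psi^{(\nu)}=(\Delta^2-\sigma^2)x+(\sigma+\Delta)A_++(\sigma-\Delta)A_- .
\]
Hence $P^{(\nu)}_1=x-(\sigma-\Delta)^{-1}A_+-(\sigma+\Delta)^{-1}A_-$. Applying Theorem \ref{thm:rodrigues}(ii) $n-1$ times gives, for $n\ge1$,
\[
\Xi_n=nP^{(\nu+n-1)}_1(0)=-\sum_{j=1}^N\frac{nj}{2(j+n+\nu-1)}\bigl(E_{j,j-1}+E_{N-j,N-j+1}\bigr),
\]
and $\mathcal B_n$ follows by subtraction.
\end{proof}

\subsection{The commutant}

\begin{proof}[Proof of Proposition \ref{prop:commutant}]
Replacing $(a,b)$ by $(1/a,1/b)$ in \eqref{eq:Z} gives $JZ(z)J=Z(\bar z)$. Each chord is invariant under conjugation, so $J$ commutes with $W^{(\nu)}$.

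Conversely, let $B$ commute with all $W^{(\nu)}(x)$. Then it commutes with $H^{(\nu)}_0$ and with $\Omega=\int_{-1}^1xW^{(\nu)}dx$. For $0<k<N$,
\[
\frac{(H^{(\nu)}_0)_{k,k}}{(H^{(\nu)}_0)_{0,0}}=\prod_{m=1}^k\frac{m}{\nu+m}\cdot\frac{\nu+N-k+m}{N-k+m}<1 .
\]
So the basis vector $e_0$ satisfies $Be_0=(\lambda+\mu J)e_0$ for some scalars $\lambda$, $\mu$. The matrix $\Omega$ is tridiagonal, and its subdiagonal entries are non-zero by \eqref{eq:firstmoment}. Hence the vectors $\Omega^me_0$ span $\mathbb C^{N+1}$. They are all annihilated by $B-\lambda-\mu J$.
\end{proof}

\appendix

\section{Proof of the integral representation}\label{app:chord}

Let $\M_\nu$ denote the mean over $u\in(-1,1)$ for the probability density $\frac{\Gamma(\nu+1/2)}{\sqrt\pi\,\Gamma(\nu)}(1-u^2)^{\nu-1}$. We use the expansion of a monomial, the Fourier expansion and the product formula, see \cite[(18.18.17), (18.5.11), (18.17.5)]{DLMF}:
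\begin{gather}
\frac{(2\xi)^s}{s!}=\sum_{r+2j=s}\frac{\nu+r}{j!\,(\nu)_{r+j+1}}\,C^{(\nu)}_r(\xi),\label{eq:monomial}\\
C^{(\nu)}_r(\cos\tau)=\sum_{p+q=r}\frac{(\nu)_p(\nu)_q}{p!\,q!}\,e^{\I(p-q)\tau},\label{eq:fourier}\\
\M_\nu\bigl[C^{(\nu)}_r(\cos\theta\cos\tau-u\sin\theta\sin\tau)\bigr]=\hC^{(\nu)}_r(\cos\theta)\,C^{(\nu)}_r(\cos\tau).\label{eq:product}
\end{gather}

Put $x=\cos\theta$ with $0<\theta<\pi$, and parametrise the chord by $z=\cos\theta+\I u\sin\theta$. Then $(1-|z|^2)^{\nu-1}dy=w_\nu(x)(1-u^2)^{\nu-1}du$, and Theorem \ref{thm:chord} becomes
\begin{equation}\label{eq:gen}
\sum_{m,n}\binom Nm\binom Nn\bigl(W^{(\nu)}_\pol(x)\bigr)_{m,n}a^mb^n=(N+\nu)\,\M_\nu\bigl[(1+ab+az+b\bar z)^N\bigr].
\end{equation}
Both sides are polynomials in $a$ and $b$, so it suffices to take $a=\rho e^{\I\tau}$ and $b=\bar a$. Then
\[
1+ab+az+b\bar z=1+\rho^2+2\rho\xi,\qquad \xi=\cos\theta\cos\tau-u\sin\theta\sin\tau .
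\]
Expand the $N$-th power by the multinomial theorem and apply \eqref{eq:monomial}. With $h=N-r-t$, the coefficient of $\rho^{r+2t}C^{(\nu)}_r(\xi)$ is
\[
\sum_j\frac{N!\,(\nu+r)}{j!\,(t-j)!\,(h-j)!\,(\nu)_{r+j+1}}
=\frac{N!\,(\nu+r)}{t!\,h!\,(\nu)_{r+1}}\rFs21{-t,\,-h}{\nu+r+1}{1}=\beta_{r,t},
\]
by the Chu--Vandermonde sum. Now \eqref{eq:product} and \eqref{eq:fourier} give
\begin{align*}
\M_\nu\bigl[(1+\rho^2+2\rho\xi)^N\bigr]&=\sum_{r+t\le N}\beta_{r,t}\,\hC^{(\nu)}_r(x)\,\rho^{r+2t}C^{(\nu)}_r(\cos\tau)\\
&=\sum_{r+t\le N}\beta_{r,t}\,\hC^{(\nu)}_r(x)\sum_{p+q=r}\frac{(\nu)_p(\nu)_q}{p!\,q!}\,a^{p+t}b^{q+t}.
\end{align*}
Comparison with Definition \ref{def:W}, in the form \eqref{eq:Wsym}, proves \eqref{eq:gen}. \qed

\section{The LDU-decomposition and the addition formula}\label{app:LDU}

Laplace's integral \cite[(18.10.4)]{DLMF} says that, for $\lambda>0$ and $\zeta=\rho e^{\I\alpha}$,
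\begin{equation}\label{eq:laplace}
\M_\lambda\bigl[(\operatorname{Re}\zeta+\I u\operatorname{Im}\zeta)^s\bigr]=\rho^s\,\hC^{(\lambda)}_s(\cos\alpha).
\end{equation}
Gegenbauer's addition formula \cite[(18.18.8)]{DLMF}, read by continuity at $\nu=\frac12$, is
\begin{multline*}
C^{(\nu)}_N(\cos\alpha\cos\beta+v\sin\alpha\sin\beta)
=\sum_{k=0}^N\frac{4^k(N-k)!\,(\nu)_k^2\,(2\nu+2k-1)}{(2\nu-1)\,(2\nu)_{N+k}}\\
\times(\sin\alpha\sin\beta)^k\,C^{(\nu+k)}_{N-k}(\cos\alpha)\,C^{(\nu+k)}_{N-k}(\cos\beta)\,C^{(\nu-\frac12)}_k(v).
\end{multline*}
Take $v=1$, where the last factor equals $(2\nu-1)_k/k!$, and use $(2\nu)_{2k}=4^k(\nu)_k(\nu+\frac12)_k$. With $t_k$ as in Theorem \ref{thm:LDU}, the formula becomes
\begin{equation}\label{eq:addition}
\begin{gathered}
(N+\nu)\,\hC^{(\nu)}_N\bigl(\cos(\alpha-\beta)\bigr)=\sum_{k=0}^Nt_k\,\chi_k(\alpha)\chi_k(\beta),\\
\chi_k(\alpha)=\binom Nk(\sin\alpha)^k\,\hC^{(\nu+k)}_{N-k}(\cos\alpha).
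\end{gathered}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:LDU}]
Keep $x=\cos\theta$ and $z=\cos\theta+\I u\sin\theta$. For real $a$ and $b$ write $1+ae^{\I\theta}=\rho_ae^{\I\alpha}$ and $1+be^{\I\theta}=\rho_be^{\I\beta}$. By \eqref{eq:laplace} with $\zeta=(1+ae^{\I\theta})(1+be^{-\I\theta})$, the generating function \eqref{eq:gen} of $W^{(\nu)}_\pol$ equals
\begin{equation}\label{eq:closed}
(N+\nu)\,(\rho_a\rho_b)^N\,\hC^{(\nu)}_N\bigl(\cos(\alpha-\beta)\bigr).
\end{equation}
Next apply \eqref{eq:laplace} with $\zeta=e^{\I\theta}$ and then with $\zeta=1+ae^{\I\theta}$. Since $a\sin\theta=\rho_a\sin\alpha$,
\[
(\sin\theta)^k\sum_m\binom NmL_{m,k}\,a^m
=\binom Nk(a\sin\theta)^k\,\M_{\nu+k}\bigl[(1+az)^{N-k}\bigr]=\rho_a^N\chi_k(\alpha).
\]
So the generating function of $w_\nu^{-1}LTL^t$ is $(\rho_a\rho_b)^N\sum_kt_k\chi_k(\alpha)\chi_k(\beta)$. By \eqref{eq:addition} it equals \eqref{eq:closed}.
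\end{proof}

\begin{rmk}
Expanding \eqref{eq:closed} by \eqref{eq:fourier} instead gives $W^{(\nu)}_\pol=K\Theta K^*$. Here $\Theta$ is a constant diagonal matrix, and column $j$ of $K$ is generated by $(1+ae^{\I\theta})^j(1+ae^{-\I\theta})^{N-j}$, so that its entries are multiples of Krawtchouk polynomials. A factorisation of this form is due to van Pruijssen and Rom\'an \cite{vPR}, see also \cite[\S2.2]{DKR}. Among the earlier results known to us it is the closest to Theorem \ref{thm:chord}.
\end{rmk}

\end{document}
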